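# The Clifford torus in ℂP² minimizes the Willmore energy beyond the Lagrangian class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Mironov and Zuo conjectured that the Clifford torus minimizes their energy among Lagrangian tori in $\mathbb CP^2$, and Wang, Xie and Zhao recently proved this. We show that the Clifford torus uniquely minimizes the conformal Willmore functional among all closed orientable surfaces whose Kähler angle lies in $[\pi/4,3\pi/4]$. We extend the energy inequality to every null-homologous immersed torus. For Lagrangian tori whose Lagrangian angle has oscillation at most $2/3$, we show that the curvature term can be dropped altogether.

## 1. Introduction

Give $\mathbb CP^2$ the metric of holomorphic sectional curvature $4$, with Kähler form $\omega$. Let $f:\Sigma\to\mathbb CP^2$ be a smooth immersion of a closed connected oriented surface. Let $A$ be its area and $H$ half the trace of its second fundamental form. Write
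$$f^*\omega=C\,dA,\qquad S=\sqrt{1-C^2},$$
so that $C$ is the cosine of the Kähler angle. The immersion is *Lagrangian* if $C\equiv0$ and *totally real* if $S>0$. Put
$$E=\int_\Sigma\Big(1+\tfrac12|H|^2\Big)dA,\qquad W=\int_\Sigma\big(1+|H|^2+3C^2\big)dA,\qquad A_0=\frac{4\pi^2}{3\sqrt3}.$$

The functional $E$ is the energy of Ma, Mironov and Zuo [MMZ], whose mean curvature vector is $2H$. It is half of the functional $W^-$ of Montiel and Urbano [MU]. The functional $W$ is the conformally invariant Willmore functional. A *Clifford torus* is a unitary image of $\{|z_1|=|z_2|=|z_3|\}$, and it has $A=E=W=A_0$.

### Previous results

The inequality $E\ge A_0$ for Lagrangian tori was conjectured in [MU] and [MMZ], and checked on special families in [MMZ] and [K]. Wang, Xie and Zhao [WXZ] proved that $W\ge E\ge A_0$ for all orientable Lagrangian surfaces of positive genus. They also showed that $E\ge A_0$ fails for some non-Lagrangian deformations of the Clifford torus.

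This leaves the Willmore conjecture in $\mathbb CP^2$, that $W\ge A_0$ for all tori. Wang and Xie [WX] proved that the Clifford torus is strictly stable for $W$.

For the area alone, Oh [O] conjectured that $A\geq A_0$ in the Hamiltonian isotopy class of the Clifford torus. Goldstein [G] proved $A\ge\frac3\pi A_0$ in that class.

### New results

**Theorem 1.** *Let $f$ be totally real, and put $w=\max\{1,\,1/(2S^2)\}$. Then*
$$\int_\Sigma\Big(1+w\,\big(|H|^2+3C^2\big)\Big)dA\ \ge\ A_0,$$
*with equality if and only if $f$ is an embedding onto a Clifford torus. In particular, if the Kähler angle lies in $[\pi/4,3\pi/4]$, then $W\ge A_0$, with the same equality case.*

Lagrangian planes form a hypersurface in the Grassmannian of tangent 2-planes. The planes allowed in the last assertion fill more than 70% of its volume. By the examples of [WXZ], one cannot replace $W$ by $E$ in that assertion.

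**Theorem 2.** *Every null-homologous immersed torus, with or without complex points, satisfies*
$$\int_\Sigma\Big(1+C^2+\tfrac23|H|^2+\tfrac23|\nabla C|^2-\tfrac29\big(S|H|-|\nabla C|\big)^2\Big)dA\ \ge\ A_0 .$$
*Consequently, $W\ge A_0$ for every immersed torus with $\int|\nabla C|^2\le\int(\frac12|H|^2+3C^2)$.*

For $C\equiv0$ this reads $A+\frac49\int|H|^2\ge A_0$. That case is implicit in the computations of [WXZ], and it contains the conjecture of [MMZ].

**Theorem 3.** *Let $f$ be an immersed Lagrangian torus with $2H=J\nabla\beta$ for a function $\beta:\Sigma\to\mathbb R$. Suppose that $|\int e^{i\beta}dA|\ge0.94A$, which holds if $\max\beta-\min\beta\le2/3$. Then $A\ge A_0$, with equality only for an embedding onto a Clifford torus.*

Such a function $\beta$ exists on every Hamiltonian deformation of the Clifford torus, so Theorem 3 is an explicit case of Oh's conjecture. We do not prove the Willmore conjecture in $\mathbb CP^2$, or Oh's conjecture, in full generality.

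### Method

A totally real torus has a canonical lift to $S^5$ whose monodromy consists of cube roots of unity. If the monodromy is nontrivial on the three shortest lattice directions, a Fourier argument gives the sharp bound. This argument is in the spirit of Loewner's systolic inequality and of [LY, MR].

Otherwise we cut the lift along short loops and cap the pieces. We then apply the isoperimetric inequality to the special Lagrangian 3-form, much as Wente did with the volume form of $\mathbb R^3$. Theorem 2 follows the Chern–Lashof method of [WXZ].

### Results used

For an immersed closed surface $F$ in Euclidean space, let $\mathcal W(F)=\int|H_F|^2dA$.

- **(R1)** [NW, Theorem 1.1] Every immersed torus, in any codimension, has $\mathcal W\ge2\pi^2$.
- **(R2)** [LY] If $\mathcal W(F)<8\pi$, then $F$ is an embedding. Given any $F$ and any area form on the surface, some Möbius image of $F$ in the unit sphere has mean zero for that form. The area of this image is at most $\mathcal W(F)$.
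- **(R3)** [A] An integral 2-cycle of mass $M$ in $\mathbb R^n$ bounds an integral 3-current of mass at most $M^{3/2}/(6\sqrt\pi)$.
- **(R4)** [CL] For an immersed 3-torus in $\mathbb R^6$, the absolute determinant of the shape operator has integral at least $8\pi^3$ over the unit normal bundle.
- **(R5)** [WXZ, §3] For trace-free real symmetric $3\times3$ matrices $P,Q$, we have $\int_{S^2}|\det[x,Px,Qx]|\le\sqrt3\,|P|\,|Q|$ in the Frobenius norm.

(R1) and (R5) come from recent preprints. The first is used only in (4.2), and the second only for Theorem 2.

## 2. The canonical lift

Let $\langle\,,\rangle$ be the real inner product on $\mathbb C^3$. For a local lift $r$ of $f$ to $S^5$, put $\theta=\langle dr,ir\rangle$. For an oriented orthonormal frame $E_1,E_2$ of $\Sigma$, write
$$dr(E_k)=e_k+i\theta_kr,$$
where $e_1,e_2$ are orthonormal and orthogonal to $\mathbb Cr$. Then
$$C=\langle ie_1,e_2\rangle,\qquad d\theta=2C\,dA .$$

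Where $S>0$, the vectors
$$n_1=(ie_1-Ce_2)/S,\qquad n_2=(ie_2+Ce_1)/S$$
represent an orthonormal normal frame. Let $h_{jk}=h^1_{jk}n_1+h^2_{jk}n_2$ be the second fundamental form. Differentiating $C$ gives
$$C_k=S\,(h^1_{k2}-h^2_{k1}).\tag{2.1}$$

The function $\Delta=\det_{\mathbb C}(r,e_1,e_2)$ does not depend on the frame and has modulus $S$. Replacing $r$ by $e^{i\varphi}r$ multiplies $\Delta$ by $e^{3i\varphi}$. A totally real immersion therefore has local lifts with $\Delta=S$, unique up to cube roots of unity. We call these lifts *canonical*. Their form $\theta$ is globally defined on $\Sigma$.

**Lemma 1.** *For the canonical lift,*
$$9\int S^2|\theta|^2\le4\int\big(|H|^2+3C^2\big),\qquad 9\int|\theta|^2\le\int w\,\big(8|H|^2+15C^2\big).$$

*Proof.* The covariant derivative of $e_j$ in $\mathbb CP^2$ is represented by the part of $de_j-i\theta e_j$ orthogonal to $\mathbb Cr$. Differentiating $\Delta=S$ therefore gives
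$$S_k=3iS\theta_k+\det(r,h_{k1},e_2)+\det(r,e_1,h_{k2}).$$
We have $\det(r,n_1,e_2)=\det(r,e_1,n_2)=i$, while $\det(r,n_2,e_2)$ and $\det(r,e_1,n_1)$ are real. Taking imaginary parts gives $3S\theta_k=-(h^1_{k1}+h^2_{k2})$. Together with (2.1), this yields
$$2H^1=-3S\theta_1+C_2/S,\qquad 2H^2=-3S\theta_2-C_1/S.\tag{2.2}$$
Hence
$$4|H|^2dA\ge9S^2|\theta|^2dA+6\,dC\wedge\theta .$$
By Stokes' theorem, $\int dC\wedge\theta=-2\int C^2$. This proves the first inequality.

Dividing by $S^2$ before integrating gives
$$9\int|\theta|^2\le4\int\frac{|H|^2}{S^2}+12\int C\operatorname{artanh}C .$$
Their power series show that $\operatorname{artanh}(C)/C$ increases with $|C|$ and that $S^2\operatorname{artanh}(C)/C$ decreases. So
$$\operatorname{artanh}(C)/C\le\sqrt2\operatorname{artanh}(1/\sqrt2)\,w\le\tfrac54w.$$
Since $S^{-2}\le2w$, the second inequality follows. ∎

## 3. Equivariant lifts of tori

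In this section $\Sigma=\mathbb C/\Lambda$ and $f$ is conformal. Let $r:\mathbb C\to S^5$ be any lift satisfying
$$r(z+\lambda)=\chi(\lambda)\,r(z)\qquad(\lambda\in\Lambda),$$
where $\chi$ is a character with $\chi^3=1$. The canonical lift is of this kind. Put
$$T=\int_\Sigma|\theta|^2dA,\qquad \tilde A=\int_\Sigma\sqrt{1+|\theta|^2}\,dA,\qquad V=\int_\Sigma\operatorname{Re}\Delta\,dA .$$
Thus $\tilde A$ is the area of $r$ over a fundamental domain.

Let $b$ be the Euclidean area of $\mathbb C/\Lambda$. By lattice reduction, $\Lambda$ has generators with $\lambda_1+\lambda_2+\lambda_3=0$ that form a non-obtuse triangle. We call them the *edges*, and put
$$\sigma=\frac1{2b}\sum_j|\lambda_j|^2 .$$

Multiplying $\Lambda$ by a complex number, we may normalize any chosen edge to be $1$. Up to sign, the other two are then $\tau$ and $\tau-1$, where $\tau=a+ib$ and $0\le a\le1$. With $q=a(1-a)$,
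$$0\le q\le\min\{\tfrac14,b^2\},\qquad \sigma=b+\frac{1-q}{b}\ge\sqrt3.\tag{3.1}$$
If the chosen edge is a shortest one, then $b\ge\sqrt3/2$, with equality only for an equilateral triangle.

A bar denotes the Euclidean average over $\mathbb C/\Lambda$. By conformal invariance,
$$\overline{\theta(1)^2}+\overline{\theta(i)^2}=T/b.$$
In particular $\big|\overline{\theta(v)}\big|\le|v|\sqrt{T/b}$ for every constant vector $v$.

**Lemma 2.** *If $\chi(\lambda)=e^{2\pi i/3}$, then*
$$\frac{|\lambda|^2}{b}A+\overline{\theta(\lambda)^2}+\frac{2\pi}3\,\overline{\theta(\lambda)}\ \ge\ \frac{8\pi^2}9 .$$

*Proof.* Expand $r(z+s\lambda)=\sum c_\nu e^{i\nu s}$ over $\nu\in2\pi(\mathbb Z+\frac13)$. Every such $\nu$ satisfies $(\nu-\frac{2\pi}3)(\nu+\frac{4\pi}3)\ge0$. Multiply by $|c_\nu|^2$ and sum. Since $|r|=1$, this gives
$$\int_0^1\Big(|dr(\lambda)|^2+\tfrac{2\pi}3\theta(\lambda)\Big)ds\ge\tfrac{8\pi^2}9 .$$
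Now use $|dr(\lambda)|^2=|df(\lambda)|^2+\theta(\lambda)^2$ and average over $z$. ∎

**Lemma 3.** *If $\chi\ne1$ on all three edges, then $A+\frac98T\ge A_0$. If moreover $T=0$ and $A=A_0$, then $f$ is an embedding onto a Clifford torus.*

*Proof.* Three nontrivial cube roots of unity with product $1$ are equal. Changing all signs if necessary, assume that $\chi(\lambda_j)=e^{2\pi i/3}$ for each $j$.

For $\{j,k,l\}=\{1,2,3\}$, let $m_j=-\langle\lambda_k,\lambda_l\rangle/b\ge0$. These are the cotangents of the angles of the triangle. With $m=m_1m_2m_3$, they satisfy the elementary identities
$$\sum m_j=\sigma,\qquad\sum_{j<k}m_jm_k=1,\qquad\sum m_j\lambda_j\otimes\lambda_j=bI,\qquad\Big|\sum m_j\lambda_j\Big|^2=b(\sigma-9m).$$
Summing Lemma 2 with weights $m_j$ gives
$$\tfrac{8\pi^2}9\sigma\le2A+T+\tfrac{2\pi}3\sqrt{T(\sigma-9m)}\le2A+\tfrac94T+\tfrac{4\pi^2}{45}(\sigma-9m).$$
Thus $A+\frac98T\ge\frac{2\pi^2}5(\sigma+m)$.

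It remains to see that $\sigma+m\ge10/(3\sqrt3)$. This holds strictly if $\sigma\ge2$. For $\sqrt3\le\sigma\le2$, Schur's inequality $\sigma^3+9m\ge4\sigma$ gives $\sigma+m\ge(13\sigma-\sigma^3)/9$. The right side is strictly increasing on this interval and equals $10/(3\sqrt3)$ at $\sigma=\sqrt3$.

Suppose now that $T=0$ and $A=A_0$. Then $\sigma=\sqrt3$, all $m_j$ are positive, and Lemma 2 is an equality on each edge. So every frequency $\nu\in(\mathbb R^2)^*$ in the Fourier expansion of $r$ has $\nu(\lambda_j)\in\{\frac{2\pi}3,-\frac{4\pi}3\}$ for all $j$.

There are exactly three such frequencies $\nu_1,\nu_2,\nu_3$, so $r=\sum c_je^{i\nu_j}$. The identity $|r|=1$ makes the $c_j$ Hermitian orthogonal. The identity $\theta=0$ then gives $|c_j|^2=\frac13$. The differences $\nu_j-\nu_k$ generate $2\pi\Lambda^*$, so $f$ is an embedding onto a Clifford torus. ∎

**Lemma 4 (cutting).** *Suppose that $\Lambda=\mathbb Z+\mathbb Z\tau$, $\chi(1)=1$ and $V>0$. Put $Z=(4\pi V^2)^{1/3}$. There are positive numbers $s_1,s_2,d_1,d_2$ with $s_1+s_2=\tilde A$ and $s_j\le(A+T)/2$ such that*

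(a) $Z\le\tilde A+2d_j$ *for* $j=1,2$;

(b) $Z^{3/2}\le(s_1+d_1+d_2)^{3/2}+(s_2+d_1+d_2)^{3/2}$;

(c) $8\pi b\le(A+T)(1/d_1+1/d_2)$.

*Proof.* Consider the 2-form $\Xi_z(u,v)=\operatorname{Re}\det(z,u,v)$ on $\mathbb C^3$. It is invariant under cube roots of unity, and $r^*\Xi=\operatorname{Re}\Delta\,dA$. Its differential $3\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$ has comass $3$, by Hadamard's inequality. So by (R3), a 2-cycle of mass $M$ satisfies
$$\sqrt{4\pi}\,\Big|\int\Xi\,\Big|\le M^{3/2}.\tag{3.2}$$

The map $r$ descends to the cylinder $\mathbb C/\mathbb Z$. Let $L(t)$ be the length of the loop $s\mapsto r(s+it)$. By Wirtinger's inequality, the cone over this loop from its arclength centroid has area at most $d(t)=L(t)^2/4\pi$. The cone at height $t+b$ is $\chi(\tau)$ times the cone at height $t$. Hence $\Xi$ has the same integral over both.

Let $\mathcal B(t)\,dt$ be the pushforward of $(1+|\theta|^2)dA$ under the height function. Then $\int_0^b\mathcal B=A+T$, and $\mathcal B\ge L^2$ by Cauchy–Schwarz. Define $t^*\in(t,t+b)$ by
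$$\int_t^{t^*}\mathcal B=\frac{A+T}2.$$
The map $t\mapsto t^*$ preserves the measure $\mathcal B\,dt$ on $\mathbb R/b\mathbb Z$. Therefore
$$\int_0^b\Big(\frac1{d(t)}+\frac1{d(t^*)}\Big)\mathcal B\,dt=8\pi\int_0^b\frac{\mathcal B}{L^2}\,dt\ge8\pi b .$$
So for some $t$, (c) holds with $d_1=d(t)$ and $d_2=d(t^*)$.

Let $s_1,s_2$ be the areas of $r$ over the height intervals $[t,t^*]$ and $[t^*,t+b]$. Each is at most $(A+T)/2$.

Cap the image of $[t,t+b]$, or of $[t^*,t^*+b]$, with its two cones. The resulting cycle has $\int\Xi=V$, so (3.2) gives (a).

Finally, cap the images of $[t,t^*]$ and $[t^*,t+b]$ separately. The integrals of $\Xi$ over these two cycles add up to $V$, so (3.2) gives (b). ∎

We will combine (c) with the following consequence of the convexity of $1/x$. If $0<\delta_1\le\delta_2$, then
$$d_1,d_2\ge\delta_1\ \text{ and }\ d_1+d_2\ge\delta_1+\delta_2\quad\Longrightarrow\quad\frac1{d_1}+\frac1{d_2}\le\frac1{\delta_1}+\frac1{\delta_2}.\tag{3.3}$$

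## 4. Proof of Theorem 1

Clifford tori give equality. Assume that the integral in Theorem 1 is at most $A_0$. We must show that $f$ is an embedding onto a Clifford torus.

Use the canonical lift, and set
$$\eta=\frac1{A_0}\int w|H|^2,\qquad\gamma=\frac1{A_0}\int wC^2,\qquad y=1-\frac A{A_0}+\gamma .$$
The assumption and Lemma 1 give
$$0\le\eta\le y-4\gamma,\qquad \frac T{A_0}\le\frac{8\eta+15\gamma}9\le\kappa:=\frac{8y-17\gamma}9 .\tag{4.1}$$

### Step 1. A priori bounds

The map $[r]\mapsto rr^*/\sqrt2$ embeds $\mathbb CP^2$ isometrically in the space of Hermitian matrices. Let $F$ be its composition with $f$. The mean curvature vector of $F$ is the orthogonal sum of $H$ and
$$(e_1e_1^*+e_2e_2^*-2rr^*)/\sqrt2,$$
which has squared norm $3+C^2$. Hence
$$\mathcal W(F)=\int(3+|H|^2+C^2)\le(3-2y)A_0<8\pi .$$

By (R2), $f$ is an embedding. It is null-homologous because $2f^*\omega=d\theta$, so its normal Euler number vanishes. The normal bundle of a totally real surface is isomorphic to its tangent bundle. Thus $\Sigma$ is a torus, and Section 3 applies.

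Since $2\pi^2=\frac{3\sqrt3}2A_0$, (R1) gives
$$0\le4\gamma\le y\le\tfrac32\big(1-\tfrac{\sqrt3}2\big)<0.201.\tag{4.2}$$

We also need the Montiel–Ros bound $\mathcal W(F)\ge4\pi^2/\sigma$ [MR], whose proof we recall. Take the Möbius image $\hat F$ from (R2) with Euclidean mean zero. Each nonzero $k\in\Lambda^*$ has $\sum_jk(\lambda_j)^2\ge2$. Parseval's identity then gives
$$2\sigma\operatorname{Area}(\hat F)=\sum_j\overline{|d\hat F(\lambda_j)|^2}\ge8\pi^2.$$
Consequently
$$\sigma\ge\frac{3\sqrt3}{3-2y}.\tag{4.3}$$

### Step 2. The case where $\chi\neq1$ on all edges

Lemma 3 and (4.1) give
$$1\le\frac{A+\frac98T}{A_0}\le\frac A{A_0}+\eta+\tfrac{15}8\gamma\le\frac A{A_0}+\eta+3\gamma\le1 .$$
So $\gamma=0$ and $9T=8A_0\eta$. Thus $f$ is Lagrangian, and (2.2) gives $9T=4A_0\eta$. Hence $T=\eta=0$ and $A=A_0$. By Lemma 3, $f$ is an embedding onto a Clifford torus.

From now on we suppose that $\chi=1$ on some edge, and derive a contradiction. If $\chi\equiv1$, choose that edge to be a shortest one. Normalize it to be $1$.

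### Step 3. An upper bound for $b$

We claim that
$$b\le b_*+\gamma<0.84,\qquad\text{where } b_*=0.695+0.46y.\tag{4.4}$$

*Estimates for $\tilde A$ and $A+T$.* Put $\ell=\frac14+\frac34S^2$. The arithmetic–geometric mean inequality gives
$$\sqrt{1+|\theta|^2}\le1+\frac\ell2|\theta|^2+\frac{(1-\ell)^2}{2\ell}.$$
Since $(1-3S^2)^2\ge0$, we have
$$\frac{(1-\ell)^2}{2\ell}=\frac{9C^4}{8(1+3S^2)}\le\frac{C^2}{8S^2}\le\frac{wC^2}4 .$$
By Lemma 1 and (4.1), $\int S^2|\theta|^2\le\frac49(y-\gamma)A_0$ and $T\le\kappa A_0$. Therefore
$$\frac{\tilde A}{A_0}\le A_1:=1-\tfrac{13}{18}y+\tfrac{61}{72}\gamma,\qquad\frac{A+T}{A_0}\le B_1:=1-\tfrac19y-\tfrac89\gamma .$$
By (4.2), $0\le B_1-A_1\le\frac{11}{18}y$.

*Estimate for $Z$.* We have $1-S=C^2/(1+S)\le0.586\,wC^2$. So $V=\int S\ge(1-y+0.414\gamma)A_0$. Also
$$(4\pi/A_0)^{1/3}(1-x)^{2/3}\ge1.1826-0.82x\qquad(0\le x\le0.201),$$
because the left side is concave and the inequality holds at both endpoints. Hence
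$$Z/A_0\ge Z_1:=1.1826-0.82y+0.339\gamma .$$

*Applying Lemma 4.* Measure $s_j$ and $d_j$ in units of $A_0$. Part (a) gives
$$d_j\ge\tfrac12(Z_1-A_1)\ge\delta_1:=0.0913-0.049y-0.255\gamma .$$

In (b), increase $s_1,s_2$ until their sum is $A_1$, keeping each at most $B_1/2$. They become $A_1/2\pm D$, with $0\le D\le\frac{11}{36}y$. Put
$$Y=A_1/2+d_1+d_2,\qquad G=2^{-2/3}Z_1>0.641.$$
By (b) and the power mean inequality, $G^2\le Y^2+D^2$. Hence $Y\ge G-D^2/G\ge G-0.0293y$. It follows that
$$d_1+d_2\ge\tfrac12(Z_1-A_1)+(2^{-2/3}-\tfrac12)Z_1-0.0293y\ge\delta_1+\delta_2,$$
where $\delta_2:=0.1536-0.136y$. Since $0<\delta_1<\delta_2$, part (c) and (3.3) give
$$b\le R(y,\gamma):=\frac{B_1}{8\pi}\Big(\frac1{\delta_1}+\frac1{\delta_2}\Big).$$

*Bounding $R$.* When $0\le p\le p'$, the function $(1-px)/(1-p'x)$ is convex wherever its denominator is positive. On the triangle $0\le4\gamma\le y\le0.201$, this shows that $R$ is convex along each ray from the origin. It is also convex along the side $y=0.201$, where the term $B_1/\delta_2$ is affine. So it suffices to check $R\le b_*+\gamma$ at the three vertices:

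| $(y,\gamma)$ | upper bound for $R$ | $b_*+\gamma$ |
|---|---|---|
| $(0,0)$ | $0.6949$ | $0.695$ |
| $(0.201,\,0)$ | $0.7857$ | $0.78746$ |
| $(0.201,\,0.05025)$ | $0.8349$ | $0.83771$ |

This proves (4.4). Since $0.84<\sqrt3/2$, it also excludes the case $\chi\equiv1$.

### Step 4. An inequality from the other two edges

We now have $\chi(\tau)=\chi(\tau-1)\ne1$. Apply Lemma 2 to $\tau$ and $\tau-1$, or to their negatives, with weights $1-a$ and $a$. We have
$$(1-a)\tau+a(\tau-1)=ib,\qquad(1-a)\,\tau\otimes\tau+a\,(\tau-1)\otimes(\tau-1)=\operatorname{diag}(q,b^2).$$
Since $q\le b^2$, the result is
$$\Big(b+\frac qb\Big)A+bT+\frac{2\pi}3\sqrt{bT}\ge\frac{8\pi^2}9 .$$

Keeping $y,\gamma,\sigma$ fixed, define
$$u(s)=2s+\frac1s-\sigma,\qquad\Psi(s)=(1-y+\gamma)\,u(s)+\kappa s+\sqrt{\kappa s/\sqrt3}.$$
By (3.1), $u(b)=b+q/b$. Dividing the previous inequality by $A_0$ gives
$$\Psi(b)\ge2/\sqrt3.\tag{4.5}$$

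The function $\Psi$ is convex on $(0,1]$, because $\Psi''\ge1.5s^{-3}-0.1s^{-3/2}$. We will contradict (4.5) by showing that $\Psi<2/\sqrt3$ at some point $b_0\le b$ and at the point $b_*+\gamma\ge b$.

To do so, put $\mu=8/(9\sqrt3)$ and
$$\Phi(s)=(1-y)\,u(s)+\tfrac89sy+\sqrt{\mu sy}.$$
For $1/\sigma\le s\le1$ we have $u(s)\le2s$. By concavity of the square root and (4.2), for such $s$,
$$\Psi(s)-\Phi(s)\le\tfrac19\gamma s-\tfrac{17}{16}\gamma\sqrt{\mu s/0.201}\le-\tfrac32\gamma\sqrt s.\tag{4.6}$$

### Step 5. The left endpoint

By (3.1), $\sigma\ge1/b$ and $\sigma\ge b+3/(4b)$.

If $\sigma\ge2$, take $b_0=1/\sigma\le\min\{b,\frac12\}$. Then $u(b_0)=2b_0\le1$, and
$$\Phi(b_0)\le1-\tfrac59y+\sqrt{\mu y/2}\le1+\tfrac9{40}\mu<2/\sqrt3 .$$

If $\sigma<2$, there is $b_0\in(\frac12,b]$ with $\sigma=b_0+3/(4b_0)$. Then $b_0\ge1/\sigma$ and $u(b_0)=b_0+1/(4b_0)$. As a function of $y\in(0,0.201]$, the expression $\Phi(b_0)$ is increasing, since its derivative is
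$$\tfrac12\sqrt{\mu b_0/y}-\Big(\frac{b_0}9+\frac1{4b_0}\Big)\ge0.564-\tfrac59>0 .$$
Write $b_0=\frac{\sqrt3}2\rho$, where $\rho<1$ by (4.4). By (4.3),
$$y\le y_1:=\frac32\Big(1-\frac{\sqrt3}\sigma\Big)=\frac{3(1-\rho)^2}{2(1+\rho^2)}<0.201 .$$
Moreover,
$$u(b_0)=\frac{1+3\rho^2}{2\sqrt3\rho},\qquad u(b_0)-\tfrac89b_0=\frac{1+\rho^2/3}{2\sqrt3\rho},\qquad\sqrt{\mu b_0y_1}\le\frac{1-\rho}{\sqrt3}.$$
Replacing $y$ by $y_1$ therefore gives
$$\Phi(b_0)-\frac2{\sqrt3}\le\frac{(1-\rho)^2}{2\sqrt3\rho}\Big(1-\frac{3+\rho^2}{2(1+\rho^2)}\Big)<0 .$$

In both cases, (4.6) gives $\Psi(b_0)<2/\sqrt3$.

### Step 6. The right endpoint

On $[0.695,0.84]$, the three terms of $\Psi$ have derivatives at most $0.583$, $0.179$ and $0.193$. So $\Psi'<1$ there. Since $b_*>1/\sqrt3\ge1/\sigma$, inequality (4.6) applies and gives
$$\Psi(b_*+\gamma)\le\Psi(b_*)+\gamma\le\Phi(b_*).$$

We estimate the terms of $\Phi(b_*)$ as follows:
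$$\begin{aligned}
(1-y)(2b_*+1/b_*)&\le2.82886-2.8604y+0.61y^2,\\
(1-y)\sigma&\ge1.73205-0.5774y-0.445y^2,\\
\tfrac89b_*y&\le0.6178y+0.409y^2,\\
\sqrt{\mu b_*}&\le0.5973+0.198y .
\end{aligned}$$
The first line uses $0\le2b_*+1/b_*-2\sqrt2\le2.88\,(b_*-2^{-1/2})^2$. The second uses (4.3) in the form
$$(1-y)\sigma\ge\sqrt3\Big(1-\frac y3-\frac{2y^2}{3(3-2y)}\Big).$$
The fourth uses the tangent line at $y=0$.

With $v=\sqrt y<0.45$, we obtain
$$\Phi(b_*)\le p(v):=1.0969+0.5973v-1.665v^2+0.2v^3+1.5v^4 .$$
On $[0,0.21]$,
$$p(v)\le1.0969+0.5973v-1.556v^2<1.1543 .$$
On $[0.21,0.45]$, the derivative $p'$ is convex and negative at both endpoints, so $p$ decreases. Thus
$$\Psi(b_*+\gamma)<1.1543<2/\sqrt3.$$

Since $b_0\le b\le b_*+\gamma$ and $\Psi$ is convex, Steps 5 and 6 contradict (4.5). This proves Theorem 1. ∎

## 5. Proof of Theorem 3

If $\max\beta-\min\beta\le\frac23$, then $|\int e^{i\beta}|\ge A\cos\frac13>0.94A$. So it suffices to work under the integral hypothesis.

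Add a constant to $\beta$ so that $\int e^{i\beta}>0$. By (2.2), the canonical lift $r$ has $3\theta=-d\beta$. The lift $e^{i\beta/3}r$ therefore has the same character, with $T=0$, $\tilde A=A$ and $V\ge0.94A$. We apply Section 3 to this lift, assuming that $A\le A_0$.

If $\chi\ne1$ on all edges, Lemma 3 shows that $f$ is an embedding onto a Clifford torus.

Otherwise $\chi=1$ on some edge, and we claim that this edge can be taken to be a shortest one. Indeed, suppose that $\chi\neq1$ on a shortest edge, normalized to be $1$. Lemma 2 gives $A\ge\frac{8\pi^2}9b\ge A_0$. This forces the triangle to be equilateral, so all edges are shortest.

Thus Lemma 4 applies with $b\ge\sqrt3/2$ and $s_1=s_2=A/2$. We have
$$Z\ge(4\pi/A_0)^{1/3}(0.94)^{2/3}A\ge1.1348A .$$
Parts (a) and (b) give $d_j\ge0.0674A$ and $d_1+d_2\ge0.2148A$. By (c) and (3.3),
$$21.76<4\sqrt3\,\pi\le8\pi b\le\frac1{0.0674}+\frac1{0.1474}<21.63,$$
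a contradiction. ∎

## 6. Proof of Theorem 2

Since $f$ is null-homologous, the pulled-back Hopf bundle is a 3-torus immersed in $S^5\subset\mathbb R^6$. Its fibres have length $2\pi$. Use the frames of Section 2, choosing any orthonormal normal frame where $S=0$.

For $x=(x_0,x_1,x_2)\in S^2$, put $N_{jk}=x_1h^1_{jk}+x_2h^2_{jk}$. In the frame $ir,e_1,e_2$, the shape operator for the normal $-x_0r+x_1n_1+x_2n_2$ is
$$M_S=\begin{pmatrix}x_0&Sx_1&Sx_2\\Sx_1&x_0+N_{11}&N_{12}\\Sx_2&N_{12}&x_0+N_{22}\end{pmatrix}.$$
Let $I=\int_{S^2}|\det M_S|$. By (R4), $\int_\Sigma I\,dA\ge4\pi^2$. With $N$ fixed, the determinant is affine in the square of $S$, so
$$\det M_S=S^2\det M_1+C^2\det M_0 .$$

*The term $M_0$.* We have $|\det M_0|\le\frac12|x_0|\,|x_0\mathrm{Id}+N|^2$. On the unit sphere, $\int|x_0|^3=\pi$ and $\int|x_0|x_1^2=\pi/2$. Hence
$$\int|\det M_0|\le\tfrac\pi4(4+|h|^2)\le\tfrac{\sqrt3}2(4+|h|^2).\tag{6.1}$$

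*The term $M_1$.* We may assume $S>0$. Put $g_k=h^1_{k2}-h^2_{k1}$, so that $S|g|=|\nabla C|$ by (2.1). Define
$$P=\begin{pmatrix}0&1&0\\1&h^1_{11}&h^2_{11}\\0&h^2_{11}&h^2_{12}-g_2\end{pmatrix},\qquad Q=\begin{pmatrix}0&0&1\\0&h^1_{12}+g_1&h^1_{22}\\1&h^1_{22}&h^2_{22}\end{pmatrix}.$$
The matrix $[x,Px,Qx]$ is $M_1$ with its two entries $N_{12}$ replaced by $N_{12}\pm(g_1x_1+g_2x_2)$. Hence
$$\det[x,Px,Qx]=\det M_1+x_0(g_1x_1+g_2x_2)^2 .$$
Direct computation also gives
$$|P|^2+|Q|^2=4+|h|^2+2|g|^2,\qquad\operatorname{tr}P=2(H^1-g_2),\qquad\operatorname{tr}Q=2(H^2+g_1).$$

Replacing $P,Q$ by their trace-free parts does not change $\det[x,Px,Qx]$. Applying (R5) and the arithmetic–geometric mean inequality to those parts gives
$$\int|\det M_1|\le\tfrac{\sqrt3}2\Big(4+|h|^2+2|g|^2-\tfrac43(|H|-|g|)^2\Big)+\tfrac\pi2|g|^2.\tag{6.2}$$

*Conclusion.* Combine (6.1) and (6.2), using $\pi/2<\sqrt3$. This gives
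$$I\le\tfrac{\sqrt3}2\Big(4+|h|^2+4|\nabla C|^2-\tfrac43\big(S|H|-|\nabla C|\big)^2\Big).$$
The bound also holds where $S=0$, since $\nabla C=0$ there. The Gauss equation and Gauss–Bonnet give $\int|h|^2=\int(2+6C^2+4|H|^2)$. Integrating the bound for $I$ and dividing by $3\sqrt3$ proves the first assertion.

For the second assertion, suppose that $\int|\nabla C|^2\le\int(\frac12|H|^2+3C^2)$. Then the integral in Theorem 2 is at most $W$, which settles the null-homologous case. Any other torus has $|\int C|\ge\pi$. Since $1+3C^2\ge2\sqrt3|C|$, it has $W\ge2\sqrt3\pi>A_0$. ∎
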